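\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}{Construction}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\eps}{\varepsilon}

\title{Degree and positive co-degree thresholds\\ for spanning Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steiner system $S(t,r,n)$ is an $n$-vertex $r$-graph in which every $t$-set lies in exactly one edge; for $t=1$ it is a perfect matching. We show that the minimum degree needed to force a spanning Steiner system is bounded away from $1$ independently of the block size $r$. If $n$ is large and satisfies the divisibility conditions, and every $t$-set lies in at least $(1-2^{-16t})\binom{n-t}{r-t}$ edges of an $n$-vertex $r$-graph $H$, then $H$ contains an $S(t,r,n)$. This is best possible up to the constant $16$, so the minimum $d$-degree threshold is $1-2^{-\Theta(t)}$ for all $t\le d<r$. We deduce that the minimum positive co-degree threshold is $1-\Theta_t(1/r)$. We also show that the $d$-degree threshold is exactly $1-2^{-t}$ when $r\ge 6000t$ and $d\ge 0.9r$. The main tool is a dimension-free $L^1$ inequality for functions of low degree on product spaces.
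\end{abstract}

\section{Introduction}

An \textit{$r$-graph} $H$ is a family of $r$-element subsets, called edges, of a vertex set $V$. Throughout, $|V|=n$. For $0\le d<r$, the \textit{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a $d$-set of vertices. The \textit{minimum positive co-degree} $\delta^+_{r-1}(H)$ is defined like $\delta_{r-1}(H)$, except that $(r-1)$-sets lying in no edge are ignored.

Halfpap and Magnan~\cite{HM} asked which spanning structures are forced by a large positive co-degree. Among other results, they showed that for perfect matchings in $r$-graphs without isolated vertices the threshold is $(1-1/r)n+O_r(1)$. Mycroft and Z\'arate-Guer\'en~\cite{MZ1} found the exact value for large $n$. The threshold for Hamiltonian $\ell$-cycles was then found asymptotically in~\cite{MZ2}, and almost exactly by Letzter and Ranganathan~\cite{LR}.

Matchings and cycles have $O(n)$ edges and need only cover the vertices. We study the structures which play the role of perfect matchings in higher dimensions.

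\begin{defn}
Let $r>t\ge1$. A \textit{Steiner system} $S(t,r,n)$ is an $n$-vertex $r$-graph in which each $t$-set lies in exactly one edge. We call $n$ \textit{admissible} if $\binom{r-i}{t-i}$ divides $\binom{n-i}{t-i}$ for all $0\le i<t$.
\end{defn}

Admissibility is necessary for an $S(t,r,n)$ to exist, and Keevash~\cite{K} proved that it is sufficient when $n$ is large. Other proofs were given by Glock, K\"uhn, Lo and Osthus~\cite{GKLO} and by Delcourt and Postle~\cite{DP}. The corresponding Dirac-type problem, raised by Lee~\cite{Lee}, is to find the degree conditions which force a Steiner system inside a given $r$-graph.

\begin{defn}
Let $\theta_d(t,r)$ be the infimum of those $\delta$ such that, for all large admissible $n$, every $n$-vertex $r$-graph $H$ with $\delta_d(H)\ge\delta\binom{n-d}{r-d}$ contains an $S(t,r,n)$. Define $\theta^+(t,r)$ in the same way, with the hypothesis that $\delta^+_{r-1}(H)\ge\delta n$ and that every $t$-set lies in an edge.
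\end{defn}

The quantity $\theta_d(t,r)$ is non-increasing in $d$. It equals $1$ for $d<t$, since we may delete all edges through one $t$-set. Thus a bound on $\delta_t$ is the weakest degree condition that can work.

The case $t=1$ has a long history. We have $\theta_{r-1}(1,r)=1/2$ (see R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}), and Pikhurko~\cite{P} extended this to all $d\ge r/2$. Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} connected the remaining cases to small deviations of sums of independent random variables. Ferber and Jain~\cite{FJ} used this connection and Feige's inequality~\cite{F} to bound $\theta_1(1,r)$ away from $1$ independently of $r$. See the introduction of~\cite{HLWY} for the recent determination of these thresholds.

For $t\ge2$, the work we know of concerns co-degrees in $3$-graphs. Lee~\cite{Lee} proved that $3/4\le\theta_2(2,3)<0.88$, and Zheng~\cite{Z} lowered the upper bound to $0.858$. See also the recent paper of Delcourt, Lesgourgues and Postle~\cite{DLP} on this case. We are not aware of any earlier upper bound on $\theta_t(t,r)$, for any $t\ge2$, which stays away from $1$ as $r$ grows.

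Two constructions give lower bounds. For $t=1$, the first is the construction of Halfpap and Magnan. The second extends the usual parity obstruction to perfect matchings, and Lee's example for triple systems.

\begin{const}\label{space}
Fix $W\subset V$ with $|W|=\lfloor\frac{n-t+1}{r-t+1}\rfloor+t$. The edges are all $r$-sets with at most $t$ vertices in $W$.
\end{const}

\begin{const}\label{parity}
Fix a labelling $\ell:V\to\mathbb F_2^t$. The edges are all $r$-sets $e$ with $\sum_{v\in e}\ell(v)\ne(1,\dots,1)$.
\end{const}

With a suitable labelling, Construction~\ref{parity} shows that $\theta_d(t,r)\ge1-2^{-t}$. Our main result is that this has the right form for all values of the parameters.

\begin{thm}\label{main}
Let $r>t\ge1$, and let $n$ be admissible and sufficiently large. Every $n$-vertex $r$-graph $H$ with
\[\delta_t(H)\ge\bigl(1-2^{-16t}\bigr)\binom{n-t}{r-t}\]
contains an $S(t,r,n)$. Moreover, for all $t\le d<r$,
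\[1-2^{-t}\le\theta_d(t,r)\le1-2^{-16t}.\]
\end{thm}

When $d$ is large, we find the threshold exactly. This is an analog of Pikhurko's theorem.

\begin{thm}\label{exact}
If $r\ge6000t$ and $0.9r\le d<r$, then $\theta_d(t,r)=1-2^{-t}$.
\end{thm}

Some lower bound on $d$ is needed here. Proposition~\ref{gauss} shows that $\theta_d(t,r)$ is at least $1-e^{-(1+o(1))t}$ when $r$ is large compared with $d$.

Positive co-degree behaves differently, in that its threshold does depend on $r$. We show that the dependence found by Halfpap and Magnan for perfect matchings persists for every $t$.

\begin{thm}\label{positive}
For all $r>t\ge1$,
\[1-\frac1{\max\{2^t,\,r-t+1\}}\le\theta^+(t,r)\le1-\frac{2^{-16t}}{r-t}.\]
In particular, $\theta^+(t,r)=1-\Theta_t(1/r)$.
\end{thm}

The proofs separate the problem into a fractional part and an integral part. The integral part is the following theorem, in which $2^{-t}$ cannot be increased.

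\begin{thm}\label{transfer}
Let $r>t\ge1$, $0<\eps<2^{-t}$ and $0<\gamma\le1$. There are $\eta>0$ and $n_0$ such that the following holds for admissible $n\ge n_0$. Let $H$ be an $n$-vertex $r$-graph with $\delta_t(H)\ge(1-\eps)\binom{n-t}{r-t}$. Suppose that there is a weighting $\phi:H\to[\gamma,1/\gamma]$ with
\[\sum_{e\supset T}\phi(e)=(1\pm\eta)\binom{n-t}{r-t}\quad\text{for every $t$-set $T$.}\]
Then $H$ contains an $S(t,r,n)$.
\end{thm}

The fractional part rests on Lemma~\ref{key}, which may be viewed as a polynomial relative of Feige's inequality. It implies that if $f\ne0$ has degree at most $t$ on a finite product space and $\E f\ge0$, then we can fix at most $t$ variables so that $f$ is positive with probability greater than $2^{-16t}$, however many variables there are.

In Subsection~\ref{defs} we fix notation. In Section~\ref{degree section} we prove Theorems~\ref{main} and~\ref{exact} assuming Theorem~\ref{transfer}, and in Section~\ref{positive section} we prove Theorem~\ref{positive}. Section~\ref{absorbing section} proves Theorem~\ref{transfer} by absorption, using two theorems of Delcourt and Postle. Section~\ref{conclusion} lists some open questions.

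\subsection{Definitions and Notation}\label{defs}

We identify a hypergraph with its edge set and write $N=\binom{n-t}{r-t}$. By averaging, $\delta_d(H)\ge(1-\eps)\binom{n-d}{r-d}$ implies the same bound with any $j\le d$ in place of $d$.

We give $V^r$ the uniform probability measure. For $J\subseteq[r]$, let $x_J$ be the restriction of $x\in V^r$ to the coordinates in $J$. Let $E_i$ be the operator which averages over coordinate $i$. Every $f:V^r\to\mathbb R$ has the orthogonal \textit{Hoeffding decomposition}
\[f=\sum_{J\subseteq[r]}f_J,\qquad f_J=\prod_{i\in J}(1-E_i)\prod_{i\notin J}E_i\,f.\]
The function $f_J$ depends only on $x_J$, and $E_if_J=0$ for $i\in J$. Let $L_t$ be the span of the functions which depend on at most $t$ coordinates. Equivalently, $f\in L_t$ if $f_J=0$ whenever $|J|>t$. We write $f^{\pm}=\max\{\pm f,0\}$.

A set $B\subseteq V^r$ is \textit{$(d,\eps)$-sparse} if $\Prb(B\mid x_J)\le\eps$ for all $|J|\le d$ and all values of $x_J$. Subsets of sparse sets are sparse. For an $r$-graph $H$, let $B_H$ be the set of $r$-tuples of distinct vertices which do not form an edge. If $\delta_d(H)\ge(1-\eps)\binom{n-d}{r-d}$, then $B_H$ is $(d,\eps)$-sparse.

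For a $t$-graph $G$, let $\Delta(G)$ be the largest number of edges containing a $(t-1)$-set. For a family $\cP$ of $r$-sets, $\partial\cP$ is the multiset of $t$-subsets of its members, and $\partial e=\partial\{e\}$. We say that $\cP$ \textit{decomposes} $G$ if $\partial\cP=G$. We call $G$ \textit{divisible} if, for $0\le i<t$, the number of edges containing any $i$-set is a multiple of $\binom{r-i}{t-i}$. Every $t$-graph with a decomposition is divisible. The complete $t$-graph $K_n^t$ is divisible exactly when $n$ is admissible.

\section{Minimum degree thresholds}\label{degree section}

We begin with the lower bounds.

\begin{prop}\label{paritybound}
For every admissible $n\ge r$, there is a labelling for which Construction~\ref{parity} contains no $S(t,r,n)$ and has $\delta_{r-1}\ge(1-2^{-t})n-r-t$.
\end{prop}

\begin{proof}
Write $\ell=(\ell_1,\dots,\ell_t)$. In any $S(t,r,n)$, an $i$-set with $i\le t$ lies in exactly $\lambda_i=\binom{n-i}{t-i}/\binom{r-i}{t-i}$ edges. Modulo $2$, the number of its edges with label sum $(1,\dots,1)$ is therefore
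\[\sum_e\prod_{j=1}^t\sum_{v\in e}\ell_j(v)=\sum_{v_1,\dots,v_t\in V}\lambda_{|\{v_1,\dots,v_t\}|}\prod_{j=1}^t\ell_j(v_j)=:\pi(\ell).\]
This does not depend on the Steiner system, and it is linear in each $\ell_j$.

Start with a labelling whose $2^t$ classes are as equal as possible, and fix distinct vertices $w_1,\dots,w_t$. Consider the $2^t$ labellings obtained by flipping $\ell_j(w_j)$ for some set of indices $j$. By multilinearity, their values of $\pi$ sum to $\lambda_t=1$. So one of them has $\pi(\ell)=1$, and then every $S(t,r,n)$ uses a non-edge. Finally, the vertices which complete a given $(r-1)$-set to a non-edge all lie in one class, which has size at most $2^{-t}n+1+t$.
\end{proof}

For small $d$ there is a stronger obstruction, which is not arithmetic.

\begin{prop}\label{gauss}
For $d\ge t$ we have $\liminf_{r\to\infty}\theta_d(t,r)\ge1-e^{-(1+o(1))t}$, where $o(1)\to0$ as $t\to\infty$, independently of $d$.
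\end{prop}

\begin{proof}
Let $Z$ be a standard Gaussian. The orthonormal Hermite polynomials satisfy $zh_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1}$. Put $m=\lfloor(t-1)/2\rfloor$ and $q=\sum_{m-\sqrt m<j\le m}h_j$. Then
\[\E[Zq(Z)^2]=(2-o(1))\sqrt m\;\E[q(Z)^2].\]
Hence there is $y=(1-o(1))\sqrt{2t}$ for which $p(z)=(y-z)q(z)^2$ has $\E p(Z)<0$. Note that $\deg p\le t$.

Label the vertices $\pm1$ as evenly as possible, and let $s(e)$ be $r^{-1/2}$ times the sum of the labels in $e$. Let $H$ consist of the $r$-sets with $s(e)\le y$, so that $p(s(e))\ge0$ for all $e\in H$. Let $n\to\infty$ and then $r\to\infty$. By the central limit theorem, $\delta_d(H)/\binom{n-d}{r-d}$ tends to $\Prb(Z\le y)=1-e^{-(1+o(1))t}$.

The function $p(s(e))$ is a linear combination of the indicators of the events $I\subseteq e$ with $|I|\le t$. Its average over any $S(t,r,n)$ therefore equals its average over all $r$-sets, which tends to $\E p(Z)<0$. So $H$ contains no $S(t,r,n)$.
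\end{proof}

\subsection{Weighting and extrapolation lemmas}

The first lemma reduces the search for a weighting to an inequality for $L_t$.

\begin{lemma}\label{weighting}
Let $H$ be an $r$-graph, and let $a,b\ge0$ and $\gamma>0$ satisfy $a+b\le1-\gamma$. Suppose that
\begin{equation}\label{criterion}
\E[\one_Bf]\le a\,\E f^++b\,\E f^-\qquad\text{for all $B\subseteq B_H$ and $f\in L_t$.}
\end{equation}
Then there is $\phi:H\to[\gamma,1/\gamma]$ with $\sum_{e\supset T}\phi(e)=(1+O_{r,\gamma}(1/n))N$ for every $t$-set $T$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the compact convex set of functions on $V^r$ which vanish on $B_H$ and take values in $[\gamma,1/\gamma]$ elsewhere. We claim that $g-1$ is orthogonal to $L_t$ for some $g\in\mathcal G$. If not, the constant function $1$ lies outside the projection of $\mathcal G$ to $L_t$. By separation, some $f\in L_t$ then has $\max_{g\in\mathcal G}\E[gf]<\E f$.

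Put $\zeta=\E[f^+\one_{V^r\setminus B_H}]$. Taking $B=B_H\cap\{f>0\}$ in \eqref{criterion} gives $(1-a)\E f^+\le\zeta+b\,\E f^-$. Thus
\[\E f\le\frac{\zeta}{1-a}-\frac{1-a-b}{1-a}\,\E f^-\le\frac\zeta\gamma-\gamma\,\E f^-\le\max_{g\in\mathcal G}\E[gf],\]
a contradiction.

So some $g\in\mathcal G$ has $\E[g\mid x_J]=1$ for all $|J|=t$. Let $\phi(e)$ be the average of $g$ over the orderings of $e$. For each of the $r!/(r-t)!$ ways of placing a $t$-set $T$ in $t$ coordinates, $g$ sums to $n^{r-t}$ over the remaining coordinates. Tuples with a repeated vertex contribute $O(n^{r-t-1})$ to this sum, and non-edges contribute nothing. Dividing the total by $r!$ gives the result.
\end{proof}

For $y\ge1$, the Chebyshev polynomial of degree $t$ is
\[\Ch_t(y)=\tfrac12\Bigl[\bigl(y+\sqrt{y^2-1}\bigr)^t+\bigl(y-\sqrt{y^2-1}\bigr)^t\Bigr].\]
We use the following classical fact.

\begin{lemma}\label{cheb}
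Let $u<v<1$. There are $s_0,\dots,s_t\in[u,v]$ and reals $a_0,\dots,a_t$ with $\sum_j|a_j|=\Ch_t\bigl(\frac{2-u-v}{v-u}\bigr)$, such that $P(1)=\sum_ja_jP(s_j)$ for every polynomial $P$ of degree at most $t$.
\end{lemma}

\begin{proof}
Rescale $[u,v]$ to $[-1,1]$ and use Lagrange interpolation at the points $\cos(j\pi/t)$. The coefficient $a_j$ has sign $(-1)^j$, which is also the value of $\Ch_t$ at the $j$th point. Taking $P$ to be the rescaled $\Ch_t$ evaluates $\sum_j|a_j|$.
\end{proof}

For $z\in\mathbb R^r$, define the self-adjoint operator
\[R_zf=\prod_{i=1}^r\bigl(z_i+(1-z_i)E_i\bigr)f=\sum_J\Bigl(\prod_{i\in J}z_i\Bigr)f_J.\]
If $z\in[0,1]^r$, then $R_zf$ is the average of $\E[f\mid x_D]$ over a random set $D$ which contains each $i$ independently with probability $z_i$. In that case $\E|R_zf|\le\E|f|$. If $f\in L_t$, then $R_zf$ is a polynomial in $z$ of degree at most $t$, so Lemma~\ref{cheb} applies along any line. Extrapolation of this kind is familiar in analysis on the discrete cube; see for instance~\cite{EI}. It already suffices for large $d$.

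\begin{proof}[Proof of Theorem~\ref{exact}]
The lower bound is Proposition~\ref{paritybound}. For the upper bound, fix $0<\eps<2^{-t}$ and suppose $\delta_d(H)\ge(1-\eps)\binom{n-d}{r-d}$. Let $B\subseteq B_H$, and write $R_s$ for $R_{(s,\dots,s)}$. For $0\le s\le8/9$, sparseness and Hoeffding's inequality give
\[0\le R_s\one_B\le\eps+\Prb\bigl(\mathrm{Bin}(r,s)>0.9r\bigr)\le2^{-t}+e^{-r/4050}\le2^{-t}+4^{-t}\le\tfrac32\,2^{-t}.\]
Apply Lemma~\ref{cheb} to $[0,8/9]$. Here
\[\sum_j|a_j|=\Ch_t(5/4)=\tfrac12(2^t+2^{-t})\le\tfrac58\,2^t.\]
For $f\in L_t$ we have $f=\sum_ja_jR_{s_j}f$, and so
\[\E[\one_Bf]=\sum_ja_j\,\E[(R_{s_j}\one_B)f]\le\tfrac32\,2^{-t}\Bigl(\sum_ja_j^+\,\E f^++\sum_ja_j^-\,\E f^-\Bigr).\]
Thus \eqref{criterion} holds with $a+b\le15/16$. Now apply Lemma~\ref{weighting} and Theorem~\ref{transfer}.
\end{proof}

\subsection{A dimension-free inequality}

When only $t$ coordinates may be fixed, $R_s\one_B$ need not be small for any $s$ which is bounded away from zero, and we need a different argument. The goal of this subsection is the following lemma.

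\begin{lemma}\label{key}
If $B\subseteq V^r$ is $(t,\eps)$-sparse and $f\in L_t$, then
\[\bigl|\E[\one_Bf]\bigr|\le90^t\sqrt\eps\;\E|f|.\]
\end{lemma}

The proof follows the pattern of Fefferman's $H^1$--BMO inequality for martingales (see~\cite{Ga}). We first bound the square function
\[S=\Bigl(\sum_{|J|\le t}f_J^2\Bigr)^{1/2}\]
in $L^1$; estimates of this type go back to Bourgain~\cite{B}. We then show that the components of $\one_B$ have small conditional square sums. The last step shows that these square sums remain small when weighted by $S$.

\begin{lemma}\label{square}
For $f\in L_t$ we have $\E S\le18^t\,\E|f|$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\{-1,1\}^r$ and put $z_i(s)=\frac12+s(\sigma_i-\frac12)$. Then $z(1)=\sigma$, and $z(s)\in[0,1]^r$ for $|s|\le1/3$. By Lemma~\ref{cheb},
\[\E|R_\sigma f|\le\Ch_t(3)\,\E|f|\le6^t\,\E|f|.\]
Now fix $x$ and choose $\sigma$ uniformly. The function $P(\sigma)=R_\sigma f(x)$ is a multilinear polynomial of degree at most $t$ with $\|P\|_2=S(x)$. Bonami's inequality~\cite[Chapter 9]{O} gives $\|P\|_4\le3^{t/2}\|P\|_2$, and H\"older's inequality gives $\|P\|_2\le\|P\|_1^{1/3}\|P\|_4^{2/3}$. Hence $S(x)\le3^t\|P\|_1$. Average over $x$.
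\end{proof}

\begin{lemma}\label{carleson}
Let $B$ be $(t,\eps)$-sparse and let $b=\one_B$. If $|J|\le t$, then $\E\bigl[\sum_Ib_I^2\bigm|x_J\bigr]\le5^t\eps$.
\end{lemma}

\begin{proof}
For $U\subseteq J$, put
\[h_U=\sum_{I:\,I\cap J=U}b_I=\prod_{i\in U}(1-E_i)\prod_{i\in J\setminus U}E_i\,b.\]
Two distinct sets $I$ in this sum differ in a coordinate outside $J$. So the summands remain orthogonal after conditioning on $x_J$.

Expanding the product writes $h_U$ as a signed sum of $2^{|U|}$ functions $\prod_{i\in W}E_i\,b$ with $W\subseteq J$. By Jensen's inequality, each of these has second moment at most $\Prb(B\mid x_{J\setminus W})\le\eps$, given $x_J$. Therefore
\[\sum_{I:\,I\cap J=U}\E[b_I^2\mid x_J]=\E[h_U^2\mid x_J]\le4^{|U|}\eps.\]
Summing over $U\subseteq J$ gives $5^{|J|}\eps$.
\end{proof}

\begin{lemma}\label{weighted}
For $|I|\le t$, let $\beta_I\ge0$ depend only on $x_I$. Suppose that $\E[\sum_I\beta_I\mid x_J]\le K$ whenever $|J|\le t$. Then, for every $f\in L_t$,
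\[\E\Bigl[S\sum_I\beta_I\Bigr]\le(1+4^t)K\,\E S.\]
\end{lemma}

\begin{proof}
The sets $I$ and $J$ always have size at most $t$, and we interpret $0/0$ as $0$. For $U\subseteq[r]$, put $S_U=(\sum_{J\subseteq U}f_J^2)^{1/2}$. This function depends only on $x_U$ and increases with $U$. Write $I^c=[r]\setminus I$. Since $S-S_{I^c}\le(S^2-S_{I^c}^2)/S$, we have
\begin{equation}\label{split}
S\le S_{I^c}+\sum_J\frac{f_J^2}{S_{I^c\cup J}}.
\end{equation}
As $\beta_I$ and $S_{I^c}$ are independent,
\begin{equation}\label{first}
\sum_I\E[\beta_IS_{I^c}]\le K\,\E S.
\end{equation}

For the other terms, we bound the denominators in a way which does not depend on $I$. Let $\Lambda$ be a uniformly random subset of $[r]$, independent of $x$, and set
\[g_J(x_J)=\E\Bigl[\frac{f_J^2}{S_{\Lambda\cup J}}\Bigm|x_J\Bigr],\]
where we also average over $\Lambda$. The set $\Lambda\cup J$ is distributed as $\Lambda$ conditioned on $J\subseteq\Lambda$. Hence
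\begin{equation}\label{gsum}
\sum_J\E g_J=\E\sum_{J\subseteq\Lambda}2^{|J|}\frac{f_J^2}{S_\Lambda}\le2^t\,\E S_\Lambda\le2^t\,\E S.
\end{equation}
With probability at least $2^{-t}$, the set $\Lambda$ avoids $I\setminus J$, and then $S_{\Lambda\cup J}\le S_{I^c\cup J}$. It follows that
\[\E\Bigl[\frac{f_J^2}{S_{I^c\cup J}}\Bigm|x_J\Bigr]\le2^tg_J.\]
Given $x_J$, the functions $\beta_I$ and $f_J^2/S_{I^c\cup J}$ depend on disjoint sets of coordinates, so they are independent. Using \eqref{gsum}, we obtain
\[\sum_{I,J}\E\Bigl[\beta_I\frac{f_J^2}{S_{I^c\cup J}}\Bigr]\le2^t\sum_J\E\Bigl[g_J\sum_I\E[\beta_I\mid x_J]\Bigr]\le4^tK\,\E S.\]
Together with \eqref{split} and \eqref{first}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $b=\one_B$ and $\beta=\sum_{|I|\le t}b_I^2$. By orthogonality and two applications of the Cauchy--Schwarz inequality,
\[\bigl|\E[bf]\bigr|=\Bigl|\E\sum_{|I|\le t}b_If_I\Bigr|\le\E[S\beta^{1/2}]\le(\E S)^{1/2}\,\E[S\beta]^{1/2}.\]
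Lemmas~\ref{carleson} and~\ref{weighted} give $\E[S\beta]\le(1+4^t)5^t\eps\,\E S\le25^t\eps\,\E S$. So $|\E[bf]|\le5^t\sqrt\eps\,\E S$, and Lemma~\ref{square} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eps=2^{-16t}$. Every subset of $B_H$ is $(t,\eps)$-sparse, and $90^t\sqrt\eps=(90/256)^t\le3/8$. By Lemma~\ref{key}, condition \eqref{criterion} holds with $a=b=3/8$. Lemma~\ref{weighting} gives a weighting with $\gamma=1/4$, and Theorem~\ref{transfer} gives the Steiner system. The upper bound on $\theta_d(t,r)$ follows by monotonicity in $d$, and the lower bound is Proposition~\ref{paritybound}.
\end{proof}

\section{Positive co-degree thresholds}\label{positive section}

Consider Construction~\ref{space} for large admissible $n$. Every $t$-set lies in an edge. An $(r-1)$-set which lies in an edge is also completed to an edge by any other vertex outside $W$. So the minimum positive co-degree is at least
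\[n-|W|-r+1=\Bigl(1-\frac1{r-t+1}\Bigr)n-O_r(1).\]
Suppose that this $r$-graph contains an $S(t,r,n)$, and fix a $(t-1)$-set $U\subset W$. The edges of the system through $U$ partition $V\setminus U$ into $\frac{n-t+1}{r-t+1}$ parts. Each part contains at most one vertex of $W\setminus U$. This is impossible, as $|W\setminus U|>\frac{n-t+1}{r-t+1}$.

\begin{proof}[Proof of Theorem~\ref{positive}]
The lower bound follows from the preceding paragraph and Proposition~\ref{paritybound}.

For the upper bound, let $\eps=2^{-16t}/(r-t)$. Suppose that $\delta^+_{r-1}(H)\ge(1-\eps)n$ and that every $t$-set lies in an edge. Call a set \textit{supported} if it lies in an edge. A supported set of size less than $r$ lies in a supported $(r-1)$-set, so it has at least $(1-\eps)n$ supported extensions by one vertex. Extending a $t$-set one vertex at a time, we find
\[\delta_t(H)\ge\frac{(1-\eps)^{r-t}n^{r-t}}{(r-t)!}\ge\bigl(1-2^{-16t}\bigr)N.\]
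Now apply Theorem~\ref{main}.
\end{proof}

\section{From weightings to Steiner systems}\label{absorbing section}

It remains to prove Theorem~\ref{transfer}. We use the refined absorption method of Delcourt and Postle. We set aside a sparse random $t$-graph $X$ and an absorber for it. We then cover all other $t$-sets by edges of $H$, using some of $X$, and absorb what is left of $X$.

We need two of their theorems. The first is the Refined Omni-Absorber Theorem of~\cite{DP}, in the case of a complete host.

\begin{thm}[Delcourt--Postle~\cite{DP}]\label{omni}
For all $r>t\ge1$ there is $C\ge1$ such that the following holds for large $n$. Let $X\subseteq K_n^t$ with $\Delta(X)\le n/C$. Then there are a $t$-graph $A\subseteq K_n^t\setminus X$ and a family $\cF$ of $r$-sets $Q$ with $\partial Q\subseteq X\cup A$, such that
\begin{enumerate}
\item $\Delta(A)\le C\max\{\Delta(X),\,n^{1-1/t}\log n\}$;
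\item each edge of $X\cup A$ lies in at most $C$ members of $\cF$;
\item for each divisible $L\subseteq X$, some subfamily of $\cF$ decomposes $L\cup A$.
\end{enumerate}
\end{thm}

The second is the Nibble with Reserves theorem from~\cite{DPn}, in the form stated in~\cite{DP}.

\begin{thm}[Delcourt--Postle~\cite{DPn,DP}]\label{nibble}
For $m\ge2$ and $0<\beta<1$ there is $\alpha>0$ such that the following holds for large $D$. Let $\mathcal G_1,\mathcal G_2$ be $m$-uniform multi-hypergraphs on vertex sets $Y$ and $Y\sqcup Y'$ respectively, where every edge of $\mathcal G_2$ has exactly one vertex in $Y$. Suppose that
\begin{enumerate}
\item every degree in $\mathcal G_1$ lies between $(1-D^{-\beta})D$ and $D$;
\item in $\mathcal G_2$, vertices of $Y$ have degree at least $D^{1-\alpha}$, and vertices of $Y'$ have degree at most $D$;
\item any two vertices lie in at most $D^{1-\beta}$ edges of $\mathcal G_1\cup\mathcal G_2$.
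\end{enumerate}
Then $\mathcal G_1\cup\mathcal G_2$ has a matching which covers $Y$.
\end{thm}

The difficulty is that the members of $\cF$ need not be edges of $H$. We shall simulate each of them by a gadget made of edges of $H$, and we must find such gadgets at a density which does not depend on $r$. We do this in Subsection~\ref{booster subsection}. In Subsection~\ref{embedding subsection} we embed many gadgets at once and make the weighting exact. Subsection~\ref{final subsection} completes the proof.

\subsection{Booster lemmas}\label{booster subsection}

\begin{defn}
Let $r>t\ge0$. A \textit{booster} rooted at an $r$-set $Q$ is a pair $(\cP,\cN)$ of disjoint families of $r$-sets with $Q\in\cP$, such that $\partial\cP=\partial\cN$ and this multiset has no repeated element. It is \textit{orthogonal} if any two members of $\cP\cup\cN$ share at most $t$ vertices.
\end{defn}

Thus $\cP\setminus\{Q\}$ decomposes the $t$-graph $\partial\cN\setminus\partial Q$, while $\cN$ decomposes this $t$-graph together with $\partial Q$. Using boosters to modify an absorber is an idea from~\cite{DP} and its sequels. Our construction replaces the root one vertex at a time, in the spirit of the absorbers of~\cite{RRS} and the transformers of~\cite{GKLO}. To count its copies, we map it to a simpler $r$-graph.

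A \textit{cube} of dimension $j$ consists of $j$ ordered pairs $(x_i,y_i)$ and a \textit{center} $U$ of size $r-j$, with all these vertices distinct. Its edges are the $2^j$ sets $U\cup\{z_1,\dots,z_j\}$ with $z_i\in\{x_i,y_i\}$. We call $y_i$ the \textit{twin} of $x_i$. A \textit{$t$-frame} on $Q$ is an $r$-graph built from the edgeless $r$-graph on $Q$ by repeatedly adding a cube of dimension at most $t$, subject to three rules:
\begin{itemize}
\item the vertices of its pairs are already present;
\item its twins $y_i$ lie outside $Q$;
\item its center consists of new vertices.
\end{itemize}

\begin{lemma}\label{booster}
For $r>t\ge0$ there are an orthogonal booster $(\cP,\cN)$ rooted at $Q$, a $t$-frame $F$ on $Q$, and a map $h$ from the vertices of the booster to those of $F$ with the following properties. The map $h$ fixes each vertex of $Q$, sends no other vertex into $Q$, and sends each member of $\cP\cup\cN$ other than $Q$ onto an edge of $F$.
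\end{lemma}

\begin{proof}
We use induction on $t$. Let $Q=\{x_1,\dots,x_r\}$, and let $Y=\{y_1,\dots,y_r\}$ be a disjoint $r$-set. For $t=0$, take $\cP=\{Q\}$ and $\cN=F=\{Y\}$, with $h$ the identity. Now let $t\ge1$.

\medskip\noindent\textbf{Step 1: moving $Q$ to $Y$.}
Put $W_i=\{y_1,\dots,y_{i-1},x_{i+1},\dots,x_r\}$. For each $i\in[r]$, take $\cP_i,\cN_i,F_i,h_i$ from the inductive hypothesis for $(r-1,t-1)$, rooted at $W_i$ and otherwise on new vertices. Writing $zU$ for $\{z\}\cup U$, set
\begin{align*}
\cP'&=\{Q\}\cup\bigcup_i\Bigl(\{y_iU:U\in\cN_i\}\cup\{x_iU:U\in\cP_i\setminus\{W_i\}\}\Bigr),\\
\cN'&=\{Y\}\cup\bigcup_i\Bigl(\{x_iU:U\in\cN_i\}\cup\{y_iU:U\in\cP_i\setminus\{W_i\}\}\Bigr).
\end{align*}
Every $U$ appearing here meets $W_i$ in at most $t-1<r-1$ vertices, so all these sets are distinct.

Regard multisets as integer combinations. The difference $\partial(x_iU)-\partial(y_iU)$ depends linearly on the family of $(t-1)$-subsets of $U$. Hence the terms with index $i$ contribute $\partial(x_iW_i)-\partial(y_iW_i)$ to $\partial\cN'-\partial\cP'$. These contributions telescope to $\partial Q-\partial Y$, and so $\partial\cP'=\partial\cN'$.

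We check that a $t$-set $T$ lies in at most one member of $\cN'$. First suppose that $T$ has a vertex outside $Q\cup Y$. This vertex determines the index $i$.
\begin{itemize}
\item If $x_i\in T$, then $T\setminus\{x_i\}$ lies in at most one $U\in\cN_i$.
\item If $y_i\in T$, then $T\setminus\{y_i\}$ lies in at most one $U\in\cP_i$.
\item Otherwise, $T$ lies in at most one $U\in\cP_i\cup\cN_i$, by orthogonality.
\end{itemize}
Next suppose that $T\subseteq Q\cup Y$, and that $T\subseteq zU\in\cN'$, where $zU$ has index $i$. As $|U\cap W_i|\le t-1$, we have $z\in T$, and $T\setminus\{z\}$ is a $(t-1)$-subset of $W_i$. Such a set lies in no member of $\cP_i\setminus\{W_i\}$. So $z=x_i$, and $U$ is the unique member of $\cN_i$ containing $T\setminus\{z\}$. Now $i$ is determined as the least index with $x_i\in T$, and $T\not\subseteq Y$. Thus $(\cP',\cN')$ is a booster.

To build $F$, first add $Y$ as a cube of dimension $0$. Then, for each $i$, add the cubes of $F_i$ in order, each with the extra pair $(x_i,y_i)$. This is a $t$-frame on $Q$. Let $h'$ be the common extension of the maps $h_i$ and the identity on $Q\cup Y$. Then $\cP',\cN',F,h'$ have all the required properties except orthogonality.

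\medskip\noindent\textbf{Step 2: making the booster orthogonal.}
We use a standard algebraic booster. Take a prime $p\ge r$ and the vertex set $[r]\times\mathbb F_p$, whose \textit{parts} are the sets $\{i\}\times\mathbb F_p$. Let $\cP_0$ consist of the graphs over $[r]$ of the polynomials of degree less than $t$. Let $\cN_0$ consist of the graphs of the monic polynomials of degree $t$. By interpolation, $(\cP_0,\cN_0)$ is an orthogonal booster, which we root at the graph of the zero polynomial.

Call the vertices used so far \textit{old}. For each $e\in\cP'\cup\cN'$ other than $Q$, take a copy $(\cP_e,\cN_e)$ of this booster which is rooted at $e$ and otherwise uses new vertices. In whichever of $\cP',\cN'$ contains $e$, replace $e$ by the members of $\cN_e$. Add the members of $\cP_e\setminus\{e\}$ to the other family. Call the resulting families $\cP$ and $\cN$.

A $t$-set of old vertices has the same multiplicities as before. A $t$-set with a new vertex is covered only within one copy, and there it is covered once on each side or not at all. So $(\cP,\cN)$ is a booster. Each member other than $Q$ has at most $t$ old vertices, and different copies share only old vertices. Hence the booster is orthogonal.

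It remains to extend $h'$. Fix a cube of $F$ which has $h'(e)$ as an edge. Each $u\in e\cap Q$ is the first vertex of a pair of this cube, since centers and twins avoid $Q$. Consider a new vertex of the copy at $e$, and let $u$ be the vertex of $e$ in the same part. Map the new vertex to $h'(u)$ if $u\notin Q$, and to the twin of $u$ in the chosen cube if $u\in Q$. No new vertex is sent into $Q$, and every member of the copy is sent onto an edge of the chosen cube.
\end{proof}

Fix the booster given by Lemma~\ref{booster} for the rest of the paper, and let $v$ be the number of its vertices outside $Q$. An \textit{$H$-embedding} is an injection of its vertex set into $V$ which sends every member other than $Q$ to an edge of $H$.

\begin{lemma}\label{count}
For $\eps<2^{-t}$ there is $c>0$ such that the following holds for large $n$. If $\delta_t(H)\ge(1-\eps)N$, then every injection $Q\to V$ extends to at least $cn^v$ $H$-embeddings.
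\end{lemma}

\begin{proof}
First embed the frame $F$, one cube at a time. Suppose that the $j\le t$ pairs of the next cube have been placed. Each of the $2^j$ ways of choosing one vertex from each pair rules out at most $\eps n^{r-j}$ ordered centers. So there are at least $(1-2^t\eps-o(1))n^{r-j}$ choices for the center. If $F$ has $w$ vertices outside $Q$, its embeddings therefore form a set $\mathcal A\subseteq V^w$ of density at least some constant $c_1>0$.

Now sample $v$ independent uniform vertices of $V$ for each of these $w$ vertices. By Jensen's inequality, applied once in each coordinate, all $v^w$ transversals of the samples lie in $\mathcal A$ with probability at least $c_1^{v^w}$. Assign to each vertex $u\notin Q$ of the booster its own sample from those belonging to $h(u)$. This gives a uniformly random map of these vertices into $V$. On the above event, it sends every member other than $Q$ to an edge of $H$. It fails to be injective on the booster with probability $O(1/n)$.
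\end{proof}

\subsection{Embedding and correction lemmas}\label{embedding subsection}

The next lemma is a standard random greedy argument.

\begin{lemma}\label{embed}
Let $\eps<2^{-t}$. There are $K,\rho_0>0$ such that the following holds for fixed $0<\rho\le\rho_0$ and large $n$. Suppose that $\delta_t(H)\ge(1-\eps)N$, that $Z$ is a $t$-graph with $\Delta(Z)\le\rho n$, and that $\cF$ is a family of $r$-sets with at most $\rho n$ members containing any $(t-1)$-set. Then there are $H$-embedded boosters $(\cP_Q,\cN_Q)$, one rooted at each $Q\in\cF$, such that $Z$ and the $t$-graphs $\partial\cN_Q\setminus\partial Q$ are pairwise edge-disjoint, and their union $Z'$ has $\Delta(Z')\le K\rho n$.
\end{lemma}

\begin{proof}
Let $\Gamma=\partial\cN\setminus\partial Q$ be the $t$-graph of the abstract booster, and let $c$ come from Lemma~\ref{count}. Set
\[K_1=2|\Gamma|\,t!/c,\qquad K=2K_1+1,\qquad\rho_0=c/(2K|\Gamma|).\]
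Fix an ordering of each member of $\cF$, and treat the members in turn. For each one, choose uniformly an $H$-embedding rooted there in which $\Gamma$ avoids $Z$ and the earlier copies of $\Gamma$. Stop if the union of $Z$ and these copies has a $(t-1)$-set of degree greater than $K\rho n$.

Every edge of $\Gamma$ has a vertex outside the root. Before we stop, at most $|\Gamma|K\rho n^v$ embeddings are therefore excluded, and at least $cn^v/2$ remain.

Fix a $(t-1)$-set $U\subset V$. Also fix an edge of $\Gamma$, a $(t-1)$-subset $U'$ of that edge, and a bijection $U'\to U$; there are $|\Gamma|\,t!$ such choices. Suppose that $U'$ has $j$ root vertices. At most $\rho n\cdot n^{t-1-j}$ members of $\cF$ contain the $j$ corresponding vertices of $U$. For each of them, whatever the history, the embedding agrees with the bijection with probability at most $2c^{-1}n^{-(t-1-j)}$.

So the increments to the degree of $U$ are at most $|\Gamma|$, and their conditional expectations are bounded by fixed numbers with sum at most $K_1\rho n$. By the Chernoff bound for such sums, their total exceeds $2K_1\rho n$ with probability $e^{-\Omega(n)}$. A union bound over $U$ shows that the process succeeds with positive probability.
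\end{proof}

We now use boosters to make the weighting exact, even after a sparse $t$-graph has been deleted. This adapts the regularity boosting of~\cite{GKLO}, with boosters taking the place of cliques of $H$. For a $t$-graph $G$, write $H_G=\{e\in H:\partial e\subseteq G\}$.

\begin{lemma}\label{correct}
Given $r,t,\eps,\gamma$ as in Theorem~\ref{transfer}, there is $\eta>0$ such that the following holds for large $n$. Let $H$ and $\phi$ satisfy the hypotheses of that theorem, and let $G=K_n^t\setminus Z$ with $\Delta(Z)\le\eta n$. Then there is $\psi:H_G\to[0,2/\gamma]$ with $\sum_{e\supset T}\psi(e)=N$ for every $T\in G$.
\end{lemma}

\begin{proof}
The constants $c',K_2,K_3$ below do not depend on $\eta$. For a real function $\omega$ on $r$-sets, put $\partial\omega(T)=\sum_{e\supset T}\omega(e)$.

We first build a gadget which changes the weight of a single $t$-set. Let $T_0$ be a $t$-subset of an $(r+t)$-set $J$. The inclusion matrix of the $t$-subsets against the $r$-subsets of $J$ is nonsingular~\cite{Go}. So there is a function $\lambda$ on $\binom Jr$ with $\partial\lambda=\one_{\{T_0\}}$. Attach a copy $(\cP_Q,\cN_Q)$ of the booster to each $Q\in\binom Jr$, using new vertices, and set
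\[\omega=\sum_Q\lambda(Q)\bigl(\one_{\cN_Q}-\one_{\cP_Q\setminus\{Q\}}\bigr).\]
Then $\partial\omega=\one_{\{T_0\}}$. Let $u$ be the number of vertices of this gadget.

For $T\in G$, consider the injections of the gadget into $V$ which send $T_0$ to $T$ and the support of $\omega$ into $H$. Placing $J$ arbitrarily and applying Lemma~\ref{count} to each booster shows that there are at least $2c'n^{u-t}$ of them, for some $c'>0$. Only $O(\eta n^{u-t})$ of them send some $t$-set into $Z$, since any such $t$-set has a vertex outside $T_0$. If $\eta$ is small, at least $c'n^{u-t}$ injections remain.

Let $\omega_T$ be the average of the images of $\omega$ under the remaining injections. It is supported on $H_G$, and $\partial\omega_T=\one_{\{T\}}$. Over all $T$ together, at most $r!\,n^{u-r}$ injections send a given $r$-set of the gadget to a given edge $e$. Hence
\[\sum_{T\in G}|\omega_T(e)|\le K_2n^{t-r}\qquad\text{for every $e\in H_G$.}\]

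Each $T\in G$ lies in $O(\eta n^{r-t})$ edges of $H\setminus H_G$. So the error
\[\xi(T)=N-\sum_{T\subset e\in H_G}\phi(e)\]
satisfies $|\xi(T)|\le K_3\eta n^{r-t}$. On $H_G$, put $\psi=\phi+\sum_{T\in G}\xi(T)\omega_T$. Then $\partial\psi(T)=N$ for all $T\in G$, and $|\psi-\phi|\le K_2K_3\eta\le\gamma$ when $\eta$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{transfer}}\label{final subsection}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Take $C$ from Theorem~\ref{omni}, $K$ and $\rho_0$ from Lemma~\ref{embed}, and $\eta$ from Lemma~\ref{correct}. Choose a constant $0<p\le1/(2C)$ so small that $\rho=2C(C+1)p$ satisfies $\rho\le\rho_0$ and $K\rho\le\eta$. Let $m=\binom rt$.

\medskip\noindent\textbf{The reserve.}
Put each $t$-set into $X$ independently with probability $p$. With high probability, $\Delta(X)\le2pn$. For a $t$-set $T$, call $e\in H$ a \textit{reserve edge for $T$} if $T\subset e$ and all other $t$-subsets of $e$ lie in $X$. The expected number of these edges is at least $p^mN/2$.

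For $1\le j\le t$, there are $O(n^j)$ $t$-sets with exactly $j$ vertices outside $T$, and each affects this number by $O(n^{r-t-j})$. By the bounded differences inequality, the number is less than $p^mN/4$ with probability $e^{-\Omega(n)}$. So we may fix $X$ with $\Delta(X)\le2pn$ such that every $T$ has at least $p^mN/4$ reserve edges.

\medskip\noindent\textbf{The absorber.}
Let $A$ and $\cF$ be given by Theorem~\ref{omni}. Then $\Delta(X\cup A)\le2(C+1)pn\le\rho n$. Each $(t-1)$-set lies in at most $C\Delta(X\cup A)\le\rho n$ members of $\cF$. Apply Lemma~\ref{embed} with $Z=X\cup A$, and write $\Gamma_Q=\partial\cN_Q\setminus\partial Q$. We obtain a partition
\[K_n^t=G\sqcup X\sqcup A\sqcup\bigsqcup_{Q\in\cF}\Gamma_Q\]
with $\Delta(K_n^t\setminus G)\le\eta n$.

\medskip\noindent\textbf{Covering $G$.}
Take $\psi$ from Lemma~\ref{correct}. We apply Theorem~\ref{nibble} with $Y=G$, $Y'=X$, $D=nN$ and $\beta=1/(2r)$. Note that $D^\beta\le\sqrt n$. Let $\mathcal G_1$ contain $\lfloor n\psi(e)\rfloor$ copies of $\partial e$ for each $e\in H_G$. Let $\mathcal G_2$ contain $n$ copies of $\partial e$ for each $e$ which is a reserve edge for some $T\in G$.

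The degrees in $\mathcal G_1$ lie between $(1-1/n)D$ and $D$. The degrees in $\mathcal G_2$ are at most $D$, and on $Y$ they are at least $p^mD/4\ge D^{1-\alpha}$. Two distinct $t$-sets lie in at most $n^{r-t-1}$ common $r$-sets, and hence in $O(D/n)\le D^{1-\beta}$ edges of $\mathcal G_1\cup\mathcal G_2$. So Theorem~\ref{nibble} gives $\mathcal M\subseteq H$ which decomposes $G\cup(X\setminus L)$ for some $L\subseteq X$.

\medskip\noindent\textbf{Absorbing $L$.}
The $t$-graph $K_n^t$ is divisible. So are $\partial\mathcal M$, $A$ and each $\Gamma_Q$, since they have decompositions; for $A$, take the empty $t$-graph in Theorem~\ref{omni}. Hence $L$ is divisible, and some $\cF'\subseteq\cF$ decomposes $L\cup A$. Now
\[\mathcal M\;\cup\bigcup_{Q\in\cF'}\cN_Q\;\cup\bigcup_{Q\in\cF\setminus\cF'}\bigl(\cP_Q\setminus\{Q\}\bigr)\]
consists of edges of $H$ and covers every $t$-set exactly once.
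\end{proof}

\section{Conclusion}\label{conclusion}

We have found $\log(1-\theta_d(t,r))$ up to an absolute constant factor for all $t\le d<r$, and $1-\theta^+(t,r)$ up to a factor depending only on $t$. We have not determined either constant.

By Proposition~\ref{gauss}, the constant $16$ in Theorem~\ref{main} cannot be lowered below $\log_2e$. It would be interesting to know whether $1-\sup_r\theta_t(t,r)=e^{-(1+o(1))t}$. That obstruction loses its force once $d$ is much larger than $\sqrt{tr}$, so the range of $d$ in Theorem~\ref{exact} can probably be widened. The first concrete question is whether $\theta_2(2,r)=3/4$ for every $r\ge3$.

For positive co-degree, we ask whether the lower bound in Theorem~\ref{positive} is always the truth. For $t=1$ it is, by the theorem of Halfpap and Magnan.

\end{document}
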